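\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Ric}{Ric}

\title[K-stable pairs on Gorenstein del Pezzo surfaces]{An elementary classification of K-stable pairs\\ on Gorenstein del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q20 (Primary) 14L30, 14J45 (Secondary)}
\keywords{K-stability, K\"ahler-Ricci soliton, del Pezzo surface, torus action}

\begin{document}
\begin{abstract}
Cable and S\"u\ss{} used interval arithmetic to determine which Gorenstein del Pezzo surfaces form a K-stable pair with a non-zero vector field. We prove their theorem by hand, without approximating the vector field. In the non-toric case stability is decided by three integers, and two elementary integral inequalities replace all the numerical work.
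\end{abstract}
\maketitle

\section{Introduction}

A \emph{Gorenstein del Pezzo surface} is a complex projective surface $X$ with at most Du Val singularities and with $-K_X$ ample. Its \emph{degree} is $K_X^2$. A \emph{K\"ahler-Ricci soliton} on $X$ is an orbifold K\"ahler form $\omega$ solving
\[
\Ric(\omega)-\omega=L_\xi\omega
\]
for a holomorphic vector field $\xi$. Such a field generates an algebraic torus $T$ of automorphisms, and we regard it as an element of $N_\RR$, where $N$ is the cocharacter lattice of $T$. The algebraic counterpart of the soliton equation is expressed through the modified Donaldson-Futaki invariant $\DF_\xi$ of Berman and Witt Nystr\"om \cite{BWN}.

\begin{definition}
The pair $(X,\xi)$ is \emph{equivariantly K-stable} if $\DF_\xi\geq 0$ on all $T$-equivariant test configurations of $(X,-K_X)$ with normal central fibre, with equality precisely for the products. The pair is \emph{non-trivial} if $\xi\neq0$.
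\end{definition}

Our aim is a short proof of the main theorem of \cite{CS}.

\begin{theorem}[Cable--S\"u\ss]\label{thm:main}
The degrees and singularity types of the Gorenstein del Pezzo surfaces occurring in non-trivial equivariantly K-stable pairs are exactly the following.
\begin{center}
\begin{tabular}{cll}
\toprule
degree & non-toric & toric\\
\midrule
$1$ & $E_8$, $E_7A_1$, $E_6A_2$ & \\
$2$ & $E_7$, $E_6$, $D_6A_1$, $D_5A_1$, $D_43A_1$, $A_5A_2$ & \\
$3$ & $E_6$, $D_5$, $D_4$, $A_4A_1$, $A_32A_1$ & \\
$4$ & $D_5$, $D_4$, $A_4$, $A_3$ & $A_32A_1$, $A_22A_1$\\
$5$ & $A_4$, $A_3$, $A_1$ & $A_2A_1$, $2A_1$\\
$6$ & $A_1$ & $A_2A_1$, $2A_1$, $A_1$\\
$7$ & & $A_1$, smooth\\
$8$ & & $A_1$, smooth\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The toric part rests on the work of Shi and Zhu \cite{SZ}. For the other surfaces, Ilten and S\"u\ss{} \cite{IS} had expressed K-stability by the signs of finitely many integrals. The difficulty is that these integrals depend on $\xi$, which is only known as the root of a transcendental equation. The proof in \cite{CS} goes through a table of $34$ families, whose completeness is checked against Huggenberger's classification of Cox rings \cite{Hug}. In fourteen cases it has to enclose the root and then certify the signs by interval arithmetic. H\"attig, Hausen and S\"u\ss{} \cite{HHS} later extended the criterion to an existence criterion for solitons on log del Pezzo $\CC^*$-surfaces, which they also evaluate by computer. Wang \cite{Wang} reduces weighted K-stability in complexity one to that of a log pair on $\PP^1$, whose coefficients again depend on the weight.

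We start from the same results of \cite{IS} and \cite{SZ}, but use nothing proved in \cite{CS} or \cite{Hug}. A non-toric surface with a $\CC^*$-action and non-zero Futaki character turns out to have exactly three critical fibres over the quotient $\PP^1$. They carry multiplicities $\mu_1\leq\mu_2\leq\mu_3$, defined in Section~\ref{sec:data}, and these alone decide stability.

\begin{theorem}\label{thm:criterion}
Let $X$ be a non-toric Gorenstein del Pezzo $\CC^*$-surface with non-zero Futaki character. Then $X$ belongs to an equivariantly K-stable pair if and only if $\mu_1\geq2$ or $\mu_3<2\mu_2$.
\end{theorem}

The equation for $\xi$ says that a certain probability measure on an interval has mean zero. We never solve this equation. We only use it to add a linear term to each integrand, and for the right linear term the integral has the same sign for \emph{every} $\xi\neq0$.

Section~\ref{sec:data} recalls what we need from \cite{IS}. Section~\ref{sec:class} lists the relevant surfaces, and Section~\ref{sec:stable} proves the two theorems. The threefold examples in \cite{CS} are a separate result, which we do not discuss.

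\section{Combinatorial description of $\CC^*$-surfaces}\label{sec:data}

By \cite[Definition~3.3 and Theorem~3.5]{IS}, Gorenstein del Pezzo surfaces with an effective $\CC^*$-action correspond to the following data: an interval $\Box=[-a,b]$ with positive integers $a,b$, and concave piecewise affine functions $\psi_y\colon\Box\to\RR$ for $y\in\PP^1$, almost all equal to $1$, such that
\begin{enumerate}
\item[(i)] the vertices of each graph, including its end points, are lattice points;
\item[(ii)] each affine piece has the form $(vu+1)/\mu$ with integers $v$ and $\mu\geq1$;
\item[(iii)] the concave function $h=2+\sum_y(\psi_y-1)$ is positive in the interior of $\Box$ and vanishes at every end point other than $\pm1$.
\end{enumerate}
In the notation of \cite{CS} one has $\psi_y=1+\Phi_y$. The degree is $K_X^2=2\int_\Box h\,du$, see \cite[Proposition~3.31]{PS}.

The surface is unchanged by the \emph{reflection} $u\mapsto-u$ and by \emph{shears} $\psi_y\mapsto\psi_y+c_yu$ with integers $c_y$ of sum zero. Call $y$ \emph{critical} if $\psi_y$ is not of the form $vu+1$. The surface is non-toric exactly if there are at least three critical points, see \cite[Section~2]{IMC} and \cite[Section~2]{HHS}. Define the \emph{multiplicity} $\mu_y$ by $\psi_y(0)=1/\mu_y$, and call $y$ \emph{admissible} if $\mu_z\geq2$ for at most one $z\neq y$.

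For $\xi\in N_\RR=\RR$ and a function $f$ on $\Box$ we write
\[
\EE[f]=\int_\Box f\,h\,e^{\xi u}\,du\Big/\int_\Box h\,e^{\xi u}\,du,
\]
and we put $u_\pm=\max\{\pm u,0\}$.

\begin{theorem}[{\cite[Section~4]{IS}}]\label{thm:IS}
For non-toric $X$, the pair $(X,\xi)$ is equivariantly K-stable if and only if $\EE[u]=0$ and
\[
D_y:=\EE[2\psi_y-h]>0\qquad\text{for every admissible } y\in\PP^1.
\]
\end{theorem}

To match this with \cite{IS}, recall that the product configurations give the condition $\EE[u]=0$. The others have toric central fibres with polygons
\[
\Delta_y=\{(u,w)\mid u\in\Box,\ \psi_y(u)-h(u)\leq w\leq\psi_y(u)\},\qquad y\text{ admissible}.
\]
Once $\EE[u]=0$, their invariants $\DF_\xi$ are positive multiples of
\[
\int_{\Delta_y}w\,e^{\xi u}\,du\,dw=\frac12\int_\Box(2\psi_y-h)\,h\,e^{\xi u}\,du .
\]

The function $\xi\mapsto\int_\Box uhe^{\xi u}du$ increases strictly from $-\infty$ to $\infty$. Hence exactly one $\xi$, the \emph{soliton candidate}, satisfies $\EE[u]=0$. It is non-zero if and only if $\int_\Box uh\,du\neq0$, that is, if and only if the Futaki character is non-zero.

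\begin{example}[A cubic surface]\label{ex:cubic}
On $\Box=[-1,3]$ take $\min\{u+1,1\}$, $(u+1)/2$ and $(u+1)/4$ at three points $y_1,y_2,y_3$, and take $1-u$ at a fourth, non-critical point. The multiplicities are $(1,2,4)$ and $h=\frac34\min\{1+u,1-u/3\}$, so the degree is $3$. This is the surface worked out numerically in \cite{CS}.
\end{example}

\section{Classification}\label{sec:class}

All data satisfying (i)--(iii) with at least three critical points were classified in \cite{IMC}. Those with non-zero Futaki character have a simple normal form, which we derive directly. The device of adding the values at $t$ and $-t$ is taken from \cite{IMC}. From now on
\[
x=u+1,\qquad \tau_p=\min\{x/p,1\}.
\]

\begin{proposition}\label{prop:normal}
Up to reflection and shears, the non-toric data with $\int_\Box uh\,du\neq0$ are exactly the following. The interval is $0\leq x\leq n$, there are three critical points, and
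\[
h=\psi_1+\psi_2+\psi_3-x,
\]
where the functions $\psi_i$ at the critical points are, in some order,
\[
(\tau_p,\tau_q,\tau_r)\ \text{ for } n=2,3,\qquad
(\tau_p,\tau_q,\tfrac x2)\ \text{ for } n=4,\qquad
(\tau_p,\tfrac x3,\tfrac x2)\ \text{ for } n=6 .
\]
Here $p,q,r\in\{1,\dots,n\}$ are subject only to $1/\mu_1+1/\mu_2+1/\mu_3>1$.
\end{proposition}

\begin{proof}
Arguments of functions always refer to the coordinate $u$. Suppose that a graph passes from the piece $(vu+1)/\mu$ to the piece $(v'u+1)/\mu'$ at a vertex $(u_0,w_0)$. Then $\mu w_0-vu_0=1=\mu'w_0-v'u_0$, and with concavity this gives
\begin{equation}\label{eq:break}
(\mu',v')=(\mu,v)-k\,(u_0,w_0)\qquad\text{for an integer }k\geq1.
\end{equation}
So the denominators drop at each vertex as one moves away from $u=0$. At a critical point with $\mu_y=1$ we therefore have $\psi_y=vu+1-ku_+$ with $k\geq1$. If $\mu_y\geq2$, then by (i) we have $\psi_y=(v_yu+1)/\mu_y$ on $[-1,1]$, with $v_y$ prime to $\mu_y$.

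For $0<t\leq\min\{a,b\}$ put $\delta_y(t)=2-\psi_y(t)-\psi_y(-t)$. This equals $kt$ in the first case and is at least $2-2/\mu_y\geq1$ in the second. Moreover,
\begin{equation}\label{eq:sum}
\sum_{y\text{ critical}}\delta_y(t)=4-h(t)-h(-t)\leq4 .
\end{equation}

\emph{Step 1: $a=1$ or $b=1$.} Assume $a,b\geq2$ and take $t=2$. If there are more than three critical points, or if one of them has multiplicity $1$, then \eqref{eq:sum} is an equality and some $\delta_y(2)$ equals $1$. Hence $\Box=[-2,2]$ and $\psi_y=(v_yu+1)/2$ on all of $\Box$, which violates (i).

So there are three critical points, all with $\mu_i\geq2$. As $h(0)=\sum1/\mu_i-1>0$, the multiplicities are $(2,2,d)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and $h(0)$ is $\frac1d$, $\frac16$, $\frac1{12}$ or $\frac1{30}$, respectively. On $[-1,1]$ the function $h$ is affine, with slope congruent to $\sum v_i/\mu_i$ modulo $1$. Since $v_i$ is prime to $\mu_i$, in each case this slope is an integral multiple of $h(0)$ and is not an integer. In particular it is non-zero, so $h(1)\leq0$ or $h(-1)\leq0$. This contradicts (iii).

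\emph{Step 2: the functions.} Reflect so that $a=1$, put $n=b+1$, and shear so that $\psi_y(-1)=0$ at all critical points. The first piece of $\psi_y$ is then $x/\mu_y$. If $\mu_y\geq2$ and this piece ends at an interior point $u_0$, then $\mu_y$ divides $u_0+1$, and $ku_0<\mu_y$ by \eqref{eq:break}. Thus $u_0=\mu_y-1$ and $k=1$, and the next piece is the constant $1$, which must be the last one. Hence the functions $\psi_1,\dots,\psi_\ell$ at the critical points are among
\[
x/\mu,\quad \tau_\mu\quad(\mu\geq2),\qquad x-ku_+\quad(k\geq1),
\]
where $x-u_+=\tau_1$. Let $c=h(-1)$, a non-negative integer. Evaluating the affine function $h-\sum\psi_i$ at $u=-1$ and $u=0$ gives
\begin{equation}\label{eq:h}
h=\psi_1+\dots+\psi_\ell-(\ell-2)x-cu .
\end{equation}

\emph{Step 3: $n=2$.} Here $\int_\Box uh\,du=(h(1)-h(-1))/3$, so the integers $h(\pm1)$ are not both zero. By \eqref{eq:sum} we get $\ell=3$, all $\delta_i(1)=1$, and $h(1)+h(-1)=1$. Thus each $\psi_i$ is $\tau_1$ or $\tau_2$, and the reflection in Step~2 can be chosen so that $c=0$.

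\emph{Step 4: $n\geq3$.} Now $h(b)=0$, so \eqref{eq:h} gives $\sum\psi_i(b)=(\ell-2)n+c(n-1)$. We have $\psi_i(b)\leq n/2$, with equality only for $\psi_i=x/2$. Hence $\ell\geq4$ would force four functions $x/2$ and $h(0)=0$. So $\ell=3$, and $c=0$ because $2n-1>3n/2$. The three values $\psi_i(b)$ therefore add up to $n$, and none is negative. This excludes $x-ku_+$ for $k\geq2$.

Each $\psi_i(b)$ is now $1$ or $n/\mu_i$, hence a divisor of $n$. One of them is $1$, since otherwise $h$ would be affine and thus zero. If the values are $1\leq d\leq e$, then $e\mid d+1$ and $d\mid e+1$. This leaves $(1,1,1)$, $(1,1,2)$ and $(1,2,3)$, which are the cases $n=3,4,6$ of the statement.

Conversely, the listed data satisfy (i)--(iii). For $n=2$ we have $\int_\Box uh\,du=1/3$. For $n\geq3$ compare $h$ with $\lambda=h(0)(1-u/2)$. We have $h=h(0)(1+u)<\lambda$ on $[-1,0)$, and $h\geq\lambda$ on $[0,2]$ by concavity. Hence $\int_\Box uh\,du>\int_{-1}^2u\lambda\,du=0$.
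\end{proof}

\begin{table}[ht]
\caption{Degree and singularity type of the surfaces in Proposition~\ref{prop:normal}. The last column shows the outcome of Theorem~\ref{thm:criterion}.}\label{tab}
\begin{tabular}{cllllc}
\toprule
$(\mu_1,\mu_2,\mu_3)$ & $n=2$ & $n=3$ & $n=4$ & $n=6$ & K-stable\\
\midrule
$(1,1,1)$ & $5,\ A_1$ & $6,\ A_1$ & & & yes\\
$(1,2,2)$ & $3,\ A_32A_1$ & $4,\ A_3$ & $5,\ A_3$ & & yes\\
$(1,3,3)$ & & $2,\ A_5A_2$ & & & yes\\
\midrule
$(1,2,3)$ & & $3,\ A_4A_1$ & $4,\ A_4$ & $5,\ A_4$ & yes\\
\midrule
$(1,1,2)$ & $4,\ A_2A_1$ & $5,\ A_2$ & $6,\ A_2$ & & no\\
$(1,1,3)$ & & $4,\ A_3A_1$ & & & no\\
$(1,2,4)$ & & & $3,\ A_5A_1$ & & no\\
\midrule
$(2,2,2)$ & $2,\ D_43A_1$ & $3,\ D_4$ & $4,\ D_4$ & & yes\\
$(2,2,3)$ & & $2,\ D_5A_1$ & $3,\ D_5$ & $4,\ D_5$ & yes\\
$(2,2,4)$ & & & $2,\ D_6A_1$ & & yes\\
$(2,3,3)$ & & $1,\ E_6A_2$ & $2,\ E_6$ & $3,\ E_6$ & yes\\
$(2,3,4)$ & & & $1,\ E_7A_1$ & $2,\ E_7$ & yes\\
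$(2,3,5)$ & & & & $1,\ E_8$ & yes\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:types}
The degrees and singularity types of these surfaces are as in Table~\ref{tab}.
\end{lemma}

\begin{proof}
Since $2\int_\Box\tau_p\,du=2n-p$, the number $K_X^2+\mu_1+\mu_2+\mu_3$ equals $8,9,10,11$ for $n=2,3,4,6$, respectively.

For the singularities we use the standard resolution of a $\CC^*$-surface, see \cite{OW} or \cite[Section~5.4]{ADHL}. There is a model $\widetilde X\to\PP^1$ with two sections $F_\pm$ of fixed points, where $F_-^2=-h'(-a)$ and $F_+^2=h'(b)$. Near the fibre over $y$ it is the toric surface of the polyhedron $\{u\in\Box,\ w\leq\psi_y(u)\}$. One obtains $X$ by contracting the section at each end where $h$ vanishes.

The left vertex of the graph of $\psi_i$ gives a point of type $A_{\mu_i-1}$ on $F_-$. After resolving these points, $F_-$ has self-intersection $1-\sum1/\mu_i-\sum(1-1/\mu_i)=-2$. So $X$ has a Du Val point whose diagram is a star with arms of lengths $\mu_i-1$. Its type is $A_{p+q-1}$, $D_{q+2}$ or $E_{q+3}$ for the multiplicities $(1,p,q)$, $(2,2,q)$ or $(2,3,q)$.

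If $\psi_i$ is not affine, its other vertices give smooth points. If $\psi_i=x/\mu_i$, its right vertex is resolved by one $(-\mu_i)$-curve, which lowers $F_+^2$ by the slope $1/\mu_i$. Thus $F_+$ becomes a $(-1)$-curve. Let $j$ be the number of indices with $\mu_i=n$. For $n=2$ the curve $F_+$ survives in $X$ and carries $j$ points of type $A_1$. For $n=3,4,6$ it is contracted together with the adjacent exceptional curves. These are, respectively, $j\leq2$ curves of square $-3$; a $(-2)$-curve and $j\leq1$ curves of square $-4$; a $(-2)$-curve and a $(-3)$-curve, with $j=0$. Each time the result is a point of type $A_j$, smooth if $j=0$.
\end{proof}

\section{K-stable pairs}\label{sec:stable}

The two inequalities we need rest on the observation behind Chebyshev's integral inequality: if $f$ changes sign only at $u_0$ and $\rho$ is monotone, then $f\cdot(\rho-\rho(u_0))$ does not change sign.

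\begin{lemma}\label{lem:lower}
Let $H=\min\{5+5u,\,5-u\}$. For every $\xi\in\RR$,
\[
\int_{-1}^1(3|u|-1)\,H\,e^{\xi u}\,du\geq0 .
\]
\end{lemma}

\begin{proof}
On $(-1,1)$ we have $He^{\xi u}=(1-|u|)\rho(u)$ with the convex function
\[
\rho(u)=\max\bigl\{5e^{\xi u},\ e^{\xi u}+4e^{\xi u-\log(1-u)}\bigr\}.
\]
So $R(s)=\rho(s)+\rho(-s)$ is non-decreasing on $[0,1)$, and the integral equals
\[
\int_0^1(3s-1)(1-s)R(s)\,ds\ \geq\ R(\tfrac13)\int_0^1(3s-1)(1-s)\,ds=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
Let $h$ be as in Proposition~\ref{prop:normal} and let $\xi$ be the soliton candidate. If the right derivative at $0$ satisfies $h'(0^+)\leq-h(0)/3$, then $\EE[u_+]<1/4$.
\end{lemma}

\begin{proof}
The derivative of $s(1-s)^2$ is $(1-3s)(1-s)$. Integrating by parts, we get
\[
J(t):=\int_0^1\Bigl(1-3s+\frac{ts}2\Bigr)(1-s)\,e^{ts}\,ds
=t\int_0^1s(1-s)\Bigl(s-\frac12\Bigr)e^{ts}\,ds .
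\]
Pairing $s$ with $1-s$ on the right shows that $J(t)>0$ for all $t\neq0$.

Put $f=1-3u_--u_++\xi u/2$. From $\EE[u]=0$ we get $\EE[f]=1-4\EE[u_+]$, so we have to show that $\int_\Box fhe^{\xi u}du>0$. Recall that $\xi\neq0$ and that $h=h(0)(1+u)$ on $[-1,0]$. The substitutions $u=-s$ and $u=3s$ give
\[
\int_{-1}^0f\,h\,e^{\xi u}\,du=h(0)J(-\xi)>0,\qquad
\int_0^3f\cdot\Bigl(1-\frac u3\Bigr)e^{\xi u}\,du=3J(3\xi)>0 .
\]

By concavity and the hypothesis we have $b\leq3$, and
\[
h(u)+(3-u)h'(u)\leq h(0)+3h'(0^+)\leq0
\]
wherever $h$ is differentiable in $(0,b)$. Extend $h$ by zero to the right of $b$. Then $h=(1-u/3)\rho$ on $[0,3)$ with $\rho$ non-negative and non-increasing. On $[0,3]$ the function $f$ is affine with $f(0)=1$. Either it stays non-negative, or it turns negative at some $u_0\in(0,3)$ and then $f\rho\geq f\rho(u_0)$. In both cases $\int_0^bfhe^{\xi u}du\geq0$.
\end{proof}

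\begin{example}[A cubic surface -- continued]
In Example~\ref{ex:cubic} the function $\rho$ is the constant $3/4$, and $D_{y_3}=\EE[u_+]-1/4$. So for the soliton candidate the proof gives the identity
\[
\int_{\Delta_{y_3}}w\,e^{\xi u}\,du\,dw=-\frac3{32}\bigl(J(-\xi)+3J(3\xi)\bigr)<0 .
\]
This is the integral which \cite{CS} encloses between $-0.012$ and $-0.005$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We use the normal form of Proposition~\ref{prop:normal}, with the critical points $y_i$ ordered by multiplicity, and apply Theorem~\ref{thm:IS} to the soliton candidate. If $\mu_1\geq2$, no point is admissible and the pair is K-stable, as already observed in \cite{IS,CS}.

Let $\mu_1=1$, and put $m=\EE[u_+]>0$ and $s_i=\EE[\psi_i]$. Since $\EE[x]=1$, we have $s_i=1-m$ if $\mu_i=1$, and $s_i\leq1/\mu_i\leq1/2$ otherwise. At a non-critical point $D_y=3-s_1-s_2-s_3>0$. The point $y_1$ is admissible only if $\mu_2=1$, and then $D_{y_1}=1-s_3>0$. The points $y_2$ and $y_3$ are admissible, with
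\[
D_{y_2}=m+(s_2-s_3),\qquad D_{y_3}=m-(s_2-s_3).
\]
Hence the pair is K-stable if and only if $|s_2-s_3|<m$. Proposition~\ref{prop:normal} leaves three cases, which are the first three blocks of Table~\ref{tab}.

\emph{Case $\mu_2=\mu_3$.} Either $\psi_2=\psi_3$, or these functions are $x/\mu$ and $\tau_\mu$ for some $\mu\geq2$. So $|\psi_2-\psi_3|\leq u_+/2$, and the pair is K-stable.

\emph{Case $(\mu_2,\mu_3)=(2,3)$.} We have $\psi_2\geq x/3\geq\psi_3$, so $D_{y_2}>0$. Since $\EE[u]=0$,
\[
D_{y_3}=\EE[g]\qquad\text{with}\qquad g=u_+-\psi_2+\psi_3-u/3 .
\]
On $[-1,1]$ we have $6g=3|u|-1$ and $6h=H$, so this interval makes a non-negative contribution by Lemma~\ref{lem:lower}. On $[1,b]$ the bounds $\psi_2\leq x/2$ and $\psi_3\geq2/3$ give $g\geq x/6>0$. As $b\geq2$, we obtain $D_{y_3}>0$, and the pair is K-stable.

\emph{Case $\mu_3\geq2\mu_2$.} Here $(\mu_2,\mu_3)$ is $(1,2)$, $(1,3)$ or $(2,4)$, and $(h(0),h'(0^+))$ is $(\frac32,-\frac12)$, $(\frac43,-\frac23)$ or $(\frac34,-\frac14)$, respectively. Lemma~\ref{lem:upper} gives $m<1/4$. If $\mu_2=1$, then $D_{y_3}=2m-1+s_3\leq2m-\frac12<0$. Otherwise $\psi_2=x/2$ and $\psi_3=x/4$, so $D_{y_3}=m-\frac14<0$. The pair is not K-stable.
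\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be non-toric. In a non-trivial K-stable pair, $\xi$ generates a one-dimensional torus and is its soliton candidate. So $X$ is one of the surfaces in Proposition~\ref{prop:normal}, and conversely all of these have a non-zero candidate. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:types}, the K-stable ones are the $22$ entries in the rows of Table~\ref{tab} marked ``yes''. They form the non-toric column of the theorem.

Let $X$ be toric with anticanonical polygon $P$. If $P$ has barycentre $0$, then for every $\xi\neq0$
\[
\int_P\langle u,\xi\rangle e^{\langle u,\xi\rangle}\,du>\int_P\langle u,\xi\rangle\,du=0 .
\]
So some product configuration has $\DF_\xi\neq0$, and $(X,\xi)$ is not K-stable. If the barycentre is not $0$, then the K\"ahler-Ricci soliton which exists on every toric Fano orbifold \cite{SZ} has $\xi\neq0$. The existence of a soliton implies K-stability of $(X,\xi)$ by \cite[Theorem~1.5]{BWN}.

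Finally, $P$ is one of the sixteen reflexive polygons \cite[Section~8.3]{CLS}; see also \cite{CP} for the corresponding surfaces. Cutting $P$ into unimodular triangles with apex $0$ shows that $\int_Pu\,du$ is one third of the sum of the boundary lattice points. This sum vanishes for exactly five of the polygons: those of $\PP^2$, $\PP^1\times\PP^1$, the smooth sextic, the quartic of type $4A_1$ and the cubic of type $3A_2$. The other eleven give the toric column of the theorem.
\end{proof}

\end{document}
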